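\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\title{Nonlocal Neumann conditions for arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every open set in $\Rd$ and every $\alpha\in(0,2)$, we give an explicit necessary and sufficient condition for the Servadei--Valdinoci process to have finite lifetime with positive probability. In the same generality we characterize recurrence and solve the nonlocal Neumann problem for the fractional Laplacian.
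\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

\subsection{Motivation}

Let $d\ge1$ and $\alpha\in(0,2)$. The fractional Laplacian $-(-\Delta)^{\alpha/2}$ generates the isotropic $\alpha$-stable process $Y$ in $\Rd$. We denote its kernel by $\nu(x,y):=\mathcal A_{d,\alpha}|x-y|^{-d-\alpha}$ and let $\nu(x,A):=\int_A\nu(x,y)\dd y$. Throughout, $D\subset\Rd$ is an \emph{arbitrary} nonempty open set, and
\[
E:=\Rd\setminus\overline D,\qquad U:=D\cup E=\Rd\setminus\partial D.
\]
Dipierro, Ros-Oton and Valdinoci \cite{DRV} proposed the Neumann problem
\begin{equation}\label{e.Neu}
(-\Delta)^{\alpha/2}u=f\ \text{ in } D,\qquad \mathcal N_{\alpha/2}u=f\ \text{ in } E,
\end{equation}
where $\mathcal N_{\alpha/2}u(z):=\int_D(u(z)-u(y))\nu(z,y)\dd y$. Its energy is the form of Servadei and Valdinoci \cite{SV},
\[
\E_D(u,v):=\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\dd x\dd y,
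\]
where $J:=0$ on $D^c\times D^c$ and $J:=\nu$ elsewhere. The corresponding \emph{Servadei--Valdinoci process} $X$ follows $Y$ in $D$. After a jump to $z\in E$, it returns to $D$ with intensity $\nu(z,y)\dd y$. We call the jumps between $D$ and $E$ \emph{reflections}.

Bogdan, Fafu{\l}a and Sztonyk \cite{BFS} constructed $X$ for $D=(0,\infty)$. They proved that $X$ escapes to infinity if $\alpha<1$, oscillates forever if $\alpha=1$, and reaches the boundary in finite time if $\alpha>1$. For $\alpha\ne1$ they also solved \eqref{e.Neu} and proved a Hardy inequality, which Bogdan, Dyda and Szczukiewicz \cite{BDS} later showed to be sharp.

In higher dimensions, most work concerns the process observed only while it is in $D$; see Abatangelo \cite{Ab} and Vondra\v{c}ek \cite{Vo}. The closest results known to us are those of Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV1,CKSV2}. For $C^{1,\eta}$ open sets that are bounded, half-space-like or exterior, they show that this process hits $\partial D$ exactly when $\alpha>1$, and they give sharp estimates of its heat kernel. For the related censored stable process, Bogdan, Burdzy and Chen \cite{BBC} decided whether the boundary is approached, assuming that $D$ has uniformly positive density at its boundary points.

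Here we assume nothing about $D$. The answer then depends jointly on the size of $\partial D$ and on the volume of $D$ near $\partial D$. In particular, $X$ may avoid a boundary which $Y$ hits.

As in \cite{BBC}, we realize $X$ as a part of a conservative process and reduce the question to one about capacity. Computing capacities by dyadic sums is also an established idea; see Hedberg and Wolff \cite{HW} and Lyons \cite{Ly}. The main task is to find the right dyadic weights for $\E_D$. They have to work even though Lebesgue measure on $D$ need not be doubling, and $\E_D$ has no smoothing effect in $E$.

The paper is organized as follows. The rest of this section contains the results and the standard facts that we use. Section~\ref{s.proc} defines $X$ and finds its Dirichlet form. Section~\ref{s.cap} gives the tests for capacity and recurrence. They are applied to the lifetime in Section~\ref{s.life} and to \eqref{e.Neu} in Section~\ref{s.Neu}.

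\subsection{Main results}

For $x\in\Rd$ and $r>0$, let
\[
V(x,r):=|D\cap B(x,r)|,\qquad N(x,r):=\int_D\big(r\vee|x-y|\big)^{-d-\alpha}\dd y .
\]
For a probability measure $\mu$ on $\Rd$ and $\rho>0$, let
\begin{equation}\label{e.I}
I_\rho(\mu):=\int\!\!\int_0^\rho\frac{\mu(B(x,r))\,V(x,r)}{r^{2d+\alpha+1}\,N(x,r)^2}\dd r\,\mu(\mathrm dx),\qquad I:=I_1 .
\end{equation}
We call a Borel set $A\subset\Rd$ \emph{negligible} if $|A|=0$ and $I(\mu)=\infty$ for every probability measure $\mu$ concentrated on $\{x\in A:\nu(x,D)=\infty\}$. The large-scale behavior is governed by the condition
\begin{equation}\label{e.R}
\int_1^\infty\frac{\dd r}{r^{d+1}N(0,r)}=\infty. \tag{R}
\end{equation}
It holds if $|D|<\infty$, since then $N(0,r)\le|D|r^{-d-\alpha}$. Let $\zeta$ be the lifetime of $X$, as defined in Section~\ref{ss.constr}.

\begin{theorem}\label{t.life}
The following statements hold for every $x\in U$.
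\begin{enumerate}
\item If $\partial D$ is negligible, then $\zeta=\infty$ $\mP_x$-a.s.
\item If $\partial D$ is not negligible, then $\mP_x(\zeta<\infty)>0$. On $\{\zeta<\infty\}$, the limit $X_{\zeta-}$ exists $\mP_x$-a.s., and it belongs to $\partial D$ if $|\partial D|=0$.
\item If \eqref{e.R} fails, then $\lim_{t\to\infty}|X_t|=\infty$ $\mP_x$-a.s. on $\{\zeta=\infty\}$.
\item Suppose that \eqref{e.R} holds. In case (1), $X$ visits every nonempty open set at arbitrarily large times $\mP_x$-a.s. In case (2), $\zeta<\infty$ $\mP_x$-a.s.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{t.life} in Section~\ref{ss.life}. For $D=(0,\infty)$, the set $\{0\}$ is negligible exactly when $\alpha\le1$, and \eqref{e.R} holds exactly when $\alpha\ge1$. Thus we recover the trichotomy of \cite{BFS}. Further examples are in Section~\ref{ss.ex}.

Theorem~\ref{t.life} and Proposition~\ref{p.trans} decide whether $\mP_x(\zeta<\infty)$ is $0$, $1$, or strictly in between, whenever \eqref{e.R} holds or $\partial D$ is bounded. If \eqref{e.R} fails and $\partial D$ is unbounded, we still know exactly when this probability is positive. In that case we have only a sufficient condition for it to equal $1$.

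Let $\E_D[u]:=\E_D(u,u)$ and $\F:=\{u\in L^2(\Rd):\E_D[u]<\infty\}$. We equip $\F$ with the norm $\E_1[u]^{1/2}$, where $\E_\lambda[u]:=\E_D[u]+\lambda\|u\|_2^2$. Let $\F_0$ be the closure of $C_c^\infty(U)$ in $\F$.

\begin{theorem}\label{t.form}
The space $C_c^\infty(\Rd)$ is dense in $\F$, and $(\E_D,\F)$ is a regular, conservative and irreducible Dirichlet form. Moreover:
\begin{enumerate}
\item A Borel set has zero capacity for this form if and only if it is negligible.
\item The form is recurrent if and only if \eqref{e.R} holds.
\item The Dirichlet form of $X$ is $(\E_D,\F_0)$, and $\F_0=\F$ if and only if $\partial D$ is negligible.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{ss.form}. For bounded Lipschitz sets, density of smooth functions was obtained by Foghem, Kassmann and Voigt \cite{FKV}.

The question emphasized in \cite{BFS} is whether reflections accumulate in finite time. Suppose that $Y$ leaves $D$ only by jumping to $E$, as it does for bounded Lipschitz sets \cite{Bo}. Then accumulation is the event $\{\zeta<\infty\}$, so Theorem~\ref{t.life} gives the answer. For rough sets, $Y$ may instead reach $\partial D$ without any reflection. We therefore also answer the question for the Hunt process $Z$ of $(\E_D,\F)$, which extends $X$ beyond $\zeta$. Let
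\[
\Lambda:=\{x\in\partial D:\ Y\text{ started at $x$ enters $E$ immediately, a.s.}\}.
\]
Membership in $\Lambda$ is decided by the classical Wiener test.

\begin{theorem}\label{t.refl}
Let $|\partial D|=0$. The set $\Lambda$ is negligible if and only if for a.e. $x$, $\mP_x$-a.s., the process $Z$ has only finitely many reflections in each bounded interval of time.
\end{theorem}

Section~\ref{ss.refl} contains the proof. Finally, let $Gf(x):=\mE_x\int_0^\zeta f(X_t)\dd t$ on $U$, and $Gf:=0$ on $\partial D$.

\begin{theorem}\label{t.Neu}
Let $f\in C_c(U)$.
\begin{enumerate}
\item If $\partial D$ is not negligible or \eqref{e.R} fails, then $G|f|<\infty$ everywhere, and $u=Gf$ satisfies \eqref{e.Neu} at every point of $U$.
\item Otherwise, there is a function $u$ with $\E_D[u]<\infty$ and $\E_D(u,v)=\int fv$ for all $v\in C_c^\infty(U)$ if and only if $\int f=0$. Such $u$ is unique up to an additive constant, and it has a version which satisfies \eqref{e.Neu} at every point of $U$.
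\end{enumerate}
\end{theorem}

This is proved in Section~\ref{s.Neu}. Part (2) includes the half-line with $\alpha=1$, which is not covered by \cite[Theorem 1.3]{BFS}.

\subsection{Notation}

All sets and functions are Borel. We let $p:=d+\alpha$. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $d$ and $\alpha$. We write $\sigma_A$ for the hitting time of $A$ and $\tau_A$ for the exit time from $A$. The form of $Y$ is $\E_{\Rd}$, with domain $H^{\alpha/2}$. With
\[
S[u](y):=\int_{\Rd}(u(y)-u(z))^2\nu(y,z)\dd z,
\]
we have
\begin{equation}\label{e.S}
\E_D[u]\le\int_DS[u](y)\dd y\le2\E_D[u].
\end{equation}
The following relations are immediate from the definition of $N$:
\begin{equation}\label{e.N}
N(x,r)=p\int_r^\infty\frac{V(x,s)}{s^{p+1}}\dd s,\qquad N(x,r)\approx N(y,s)\ \text{ if } |x-y|\lesssim r\approx s .
\end{equation}
Also, $N(x,1)\lesssim1$, and $\mathcal A_{d,\alpha}N(x,r)\uparrow\nu(x,D)$ as $r\downarrow0$.

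\subsection{Potential theory}

For a ball $B=B(x_0,\rho)$ and $x\in B$, the exit position $Y_{\tau_B}$ has the density
\begin{equation}\label{e.P}
P_B(x,z)=c_{d,\alpha}\Big(\frac{\rho^2-|x-x_0|^2}{|z-x_0|^2-\rho^2}\Big)^{\alpha/2}|x-z|^{-d},\qquad |z-x_0|>\rho .
\end{equation}

The next facts are from \cite[Chapters 1, 2, 4, 5]{FOT} and \cite[Section 3.5]{CF}. They hold for a regular, conservative and irreducible Dirichlet form with core $C_c^\infty(\Rd)$ and jump kernel $J$, and for its Hunt process $Z$. Statements about paths hold $\mP_x$-a.s. for a.e. $x$.

\begin{enumerate}
\item[(P1)] The capacity $\Capa$ is countably subadditive, and $\Capa(A)\ge|A|$. The capacity of $A$ is the supremum of the capacities of its compact subsets. For compact $K$,
\[
\Capa(K)=\inf\{\E_1[u]:u\in\F\cap C_c(\Rd),\ u\ge1\text{ on }K\}=\E_1[e_K],
\]
where $e_K(x):=\mE_xe^{-\sigma_K}$. There is a measure $\mu_K$ on $K$, of mass $\Capa(K)$, such that $\E_1(e_K,u)=\int u\dd\mu_K$ for $u\in\F\cap C_c(\Rd)$.
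\item[(P2)] If $\Capa(A)=0$, then neither $Z_t$ nor $Z_{t-}$ ever lies in $A$. If $\Capa(A)>0$, then $\mP_x(\sigma_A<\infty)>0$ for a.e. $x$.
\item[(P3)] The form is either recurrent or transient. It is recurrent if and only if there are $u_n\in\F$ with $0\le u_n\le1$, $u_n\to1$ a.e., and $\E_D[u_n]\to0$. In that case, $Z$ visits each set of positive capacity at arbitrarily large times. In the transient case, $|Z_t|\to\infty$, and $\mE_x\int_0^\infty|f(Z_t)|\dd t<\infty$ a.e. for $f\in L^1$.
\item[(P4)] Each $u\in\F$ has a quasi-continuous version $\tilde u$. It vanishes q.e. (that is, off a set of zero capacity) on every open set where $u=0$ a.e. Convergence in $\F$ implies convergence q.e. along a subsequence. The path $t\mapsto\tilde u(Z_t)$ is right continuous, with left limits $\tilde u(Z_{t-})$.
\item[(P5)] For open $O$, the form of $Z$ killed at $\tau_O$ has the domain $\{u\in\F:\tilde u=0\text{ q.e. on }O^c\}$, which is the closure of $C_c^\infty(O)$.
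\item[(P6)] The jumps of $Z$ have the compensator $J(Z_t,y)\dd y\dd t$.
\end{enumerate}

\section{The Servadei--Valdinoci process}\label{s.proc}

In this section we define $X$, establish the basic properties of $(\E_D,\F)$, and show that $X$ is the process $Z$ killed on $\partial D$.

\subsection{Construction of the process}\label{ss.constr}

From $x\in D$, the process $X$ follows $Y$ until $\tau_D$. If $Y_{\tau_D}\in E$, then $X$ moves to that point. If $Y_{\tau_D}\in\partial D$, then $X$ is killed. From $z\in E$, the process waits for an exponential time with mean $1/\nu(z,D)$, and then jumps to $D$ with the distribution $\nu(z,y)\dd y/\nu(z,D)$.

Concatenating these pieces \cite{We} gives a right continuous strong Markov process on $U$. Its lifetime $\zeta$ is the time of killing or the limit of the reflection times. If there is no killing and there are only finitely many reflections, then $\zeta=\infty$. For the half-line, this is the process of \cite{BFS}.

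Let $\widehat\nu$ be the integral operator with kernel $\nu(x,y)\ind_{(D\times E)\cup(E\times D)}(x,y)$. For $\lambda>0$, let $G^0_\lambda$ act on $D$ as the resolvent of $Y$ killed at $\tau_D$, and on $E$ as multiplication by $1/(\lambda+\nu(\cdot,D))$. We split the path at the reflection times and use the Ikeda--Watanabe formula. This shows that the resolvent of $X$ is
\begin{equation}\label{e.res}
G_\lambda=\sum_{k=0}^\infty(G^0_\lambda\widehat\nu)^kG^0_\lambda .
\end{equation}

\subsection{The Dirichlet form}

The form $(\E_D,\F)$ is closed by Fatou's lemma, and it is clearly Markovian. Since $\E_D[u]\le\E_{\Rd}[u]$, the space $\F$ contains $H^{\alpha/2}$. In particular, it contains all compactly supported Lipschitz functions.

\begin{lemma}\label{l.reg}
The space $C_c^\infty(\Rd)$ is dense in $\F$, and the form is conservative and irreducible.
\end{lemma}

\begin{proof}
A sequence that is bounded in $\F$ and converges in $L^2$ converges weakly in $\F$. Moreover, closed subspaces are weakly closed. So it suffices to bound the energy of cutoffs and of mollifications of $u\in\F$.

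Let $\chi\in C_c^\infty(\Rd)$, $\ind_{B(0,1)}\le\chi\le1$, and $\chi_R:=\chi(\cdot/R)$. Then
\[
S[u\chi_R]\le2S[u]+2u^2S[\chi_R]\le 2S[u]+CR^{-\alpha}u^2 .
\]
By \eqref{e.S}, we may thus assume that $u$ has compact support.

Let $\eta_\varepsilon\ge0$ be a standard mollifier supported in $B(0,\varepsilon)$. We claim that
\begin{equation}\label{e.moll}
S[u*\eta_\varepsilon](y)\lesssim S[u](y),\qquad y\in\Rd .
\end{equation}
Fix $y$, and let $v:=u-u(y)$ and $v_\varepsilon:=v*\eta_\varepsilon$. Then
\[
m:=\varepsilon^{-d}\int_{B(y,3\varepsilon)}v^2\lesssim\varepsilon^\alpha S[u](y).
\]
On $B(y,2\varepsilon)$ we have $v_\varepsilon^2+\varepsilon^2|\nabla v_\varepsilon|^2\lesssim m$. Hence this ball contributes at most $C\varepsilon^{-\alpha}m$ to $S[v_\varepsilon](y)$. For $|z-y|\ge2\varepsilon$ we have
\[
(v_\varepsilon(z)-v_\varepsilon(y))^2\lesssim (v^2*\eta_\varepsilon)(z)+m,
\]
and $\nu(y,z)\lesssim\nu(y,w)$ whenever $|w-z|\le\varepsilon$. These points $z$ therefore contribute at most $C(S[u](y)+\varepsilon^{-\alpha}m)$. This proves \eqref{e.moll}, and the density follows from \eqref{e.S}.

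By \cite{GHM}, a pure-jump form with a core of compactly supported Lipschitz functions is conservative if
\[
\sup_x\int(1\wedge|x-y|^2)J(x,y)\dd y<\infty
\]
and the volume of balls grows at most polynomially. Both conditions hold here.

Finally, if $A$ is an invariant set, then $J=0$ a.e. on $A\times A^c$. One of the sets $A$, $A^c$ meets $D$ in positive measure. Since $J>0$ on $D\times\Rd$, the other one is null.
\end{proof}

\subsection{Identification of the process}

\begin{proposition}\label{p.id}
The Dirichlet form of $X$ is $(\E_D,\F_0)$. For a.e. $x\in U$, the process $X$ has the same law under $\mP_x$ as $Z$ killed at $\sigma_{\partial D}$.
\end{proposition}

\begin{proof}
Let $U_n:=\{x:|x|<n,\ \dist(x,\partial D)>1/n\}$, and let $\F_n$ be the closure of $C_c^\infty(U_n)$ in $\F$. For $u\in C_c^\infty(U_n)$, expanding the square on $D\times E$ gives
\[
\E_D[u]=\E^0[u]-\langle\widehat\nu u,u\rangle,\qquad\text{where}\quad \E^0[u]:=\E_{\Rd}[u\ind_D]+\int_Eu^2(z)\nu(z,D)\dd z .
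\]
The sets $D\cap U_n$ and $E\cap U_n$ are at positive distance, so $\widehat\nu$ is bounded on $L^2(U_n)$. Hence $(\E^0,\F_n)$ is closed. Its resolvent $G^{0,n}_\lambda$ is the resolvent of $Y$ killed at $\tau_{D\cap U_n}$ on $D\cap U_n$, and multiplication by $1/(\lambda+\nu(\cdot,D))$ on $E\cap U_n$.

Let $0\le f\in L^2(U)$, and let $w_n\in\F_n$ satisfy $\E_\lambda(w_n,v)=\langle f,v\rangle$ for all $v\in\F_n$. Then $w_n\ge0$ and $w_n=G^{0,n}_\lambda(f+\widehat\nu w_n)$. By iteration,
\[
w_n\ge s_n:=\sum_{k=0}^\infty(G^{0,n}_\lambda\widehat\nu)^kG^{0,n}_\lambda f .
\]
Thus $s_n\in L^2(U_n)$ and $s_n=G^{0,n}_\lambda(f+\widehat\nu s_n)$. It follows that $s_n\in\F_n$ and that $s_n$ solves the problem defining $w_n$. Hence $s_n=w_n$.

Let $n\to\infty$. The spaces $\F_n$ increase and their union is dense in $\F_0$. So $w_n$ converges to the resolvent of $(\E_D,\F_0)$ applied to $f$. On the other hand, $\tau_{D\cap U_n}\uparrow\tau_D$ a.s., by the quasi-left continuity of $Y$. Therefore $s_n\uparrow G_\lambda f$ by \eqref{e.res}. This proves the first statement.

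By (P5), uniqueness of Laplace transforms and right continuity, $X$ and the killed $Z$ have the same transition kernels for all starting points outside a null set. By symmetry, for a.e. starting point the kernels at rational times do not charge this null set. Hence the finite-dimensional distributions at rational times agree, and so do the laws.
\end{proof}

\section{Capacity and recurrence}\label{s.cap}

We first discretize the integral $I$. Then we bound the capacity from below by a martingale argument, and from above by explicit test functions. The last step is the test for recurrence.

\subsection{Dyadic cubes}

For $k\ge0$, let $\Q_k$ be the family of half-open dyadic cubes of side $2^{-k}$. Let $Q_k(x)\in\Q_k$ be the cube containing $x$, and let $cQ$ denote the concentric dilation of $Q$. We define
\[
n_0:=1,\qquad n_k(x):=2^{kp}|D\cap3Q_k(x)|\quad(k\ge1),\qquad N_k:=\sum_{j=0}^kn_j,\qquad \omega_k:=\frac{n_k}{N_k^2}.
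\]
These functions are constant on each $Q\in\Q_k$. We denote their values there by $n(Q)$, $N(Q)$ and $\omega(Q)$. Since $B(x,2^{-k})\subset3Q_k(x)\subset B(x,3\sqrt d\,2^{-k})$, the relations \eqref{e.N} give
\begin{equation}\label{e.Nk}
N_k(x)\approx1+N(x,2^{-k}).
\end{equation}
Consequently, $N(Q)\approx N(Q')$ if $Q'$ is a neighbor or the parent of $Q$. Also, $N_k(x)\uparrow\infty$ exactly when $\nu(x,D)=\infty$. We will often use the inclusion $5Q\subset3P$, where $P$ is the parent of $Q$.

The dyadic counterpart of $I$ is
\[
W(\mu):=\sum_{k\ge0}\sum_{Q\in\Q_k}\omega(Q)\frac{\mu(Q)^2}{|Q|}=\sum_{k\ge0}2^{kd}\int\omega_k(x)\mu(Q_k(x))\,\mu(\mathrm dx).
\]

\begin{lemma}\label{l.IW}
For probability measures $\mu$, we have $W(\mu)\lesssim1+I(\mu)$. If $\mu$ has compact support and $W(\mu)<\infty$, then $I(\mu)<\infty$.
\end{lemma}

\begin{proof}
Let $r_k:=3\sqrt d\,2^{-k}$. If $r_k\le r\le2r_k\le1$, then by \eqref{e.Nk},
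\[
2^{kd}\omega_k(x)\mu(Q_k(x))\lesssim\frac{\mu(B(x,r))V(x,r)}{r^{2d+\alpha}N(x,r)^2}.
\]
We integrate against $\mathrm dr/r$ and $\mu(\mathrm dx)$, and sum over $k$. The finitely many omitted terms are bounded, since $\omega_k\le1$. This gives the first claim.

In the rest of the proof, constants may depend on $D$ and $\mu$. On the support of $\mu$, $N(\cdot,1)$ is bounded away from zero. So $N(x,r)\approx N_k(x)$ there for $2^{-k-1}<r\le2^{-k}$. For such $r$, and $k\ge2$,
\[
\int\frac{\mu(B(x,r))V(x,r)}{N(x,r)^2}\,\mu(\mathrm dx)\lesssim\sum_{Q,Q'}\frac{\mu(Q)\mu(Q')|D\cap3Q|}{N(Q)^2},
\]
where the sum is over equal or neighboring cubes in $\Q_k$. Given such a pair, let $P$ be the parent of the cube with the larger mass. Then $\mu(Q)\mu(Q')\le\mu(P)^2$, $3Q\subset3P$, and $N(Q)\approx N(P)$. Each $P$ arises from a bounded number of pairs. Hence these $r$ contribute at most $C\sum_{P\in\Q_{k-1}}\omega(P)\mu(P)^2/|P|$ to $I(\mu)$. The contribution of $r>1/4$ is finite.
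\end{proof}

\subsection{Lower bound for the capacity}

\begin{lemma}\label{l.low}
Let $\mu$ be a probability measure concentrated on $\{x:\nu(x,D)=\infty\}$. Then
\[
\Big(\int|u|\dd\mu\Big)^2\lesssim W(\mu)\,\E_1[u],\qquad u\in\F\cap C_c(\Rd).
\]
\end{lemma}

\begin{proof}
Let $\bar u_k(x)$ be the Lebesgue average of $u$ over $Q_k(x)$, and let $\Delta_k:=\bar u_k-\bar u_{k-1}$. Put $M_0:=0$ and, for $k\ge1$,
\[
M_k:=\sum_{i=1}^kN_{i-1}\Delta_i,\qquad \theta_k:=\frac1{N_{k-1}}-\frac1{N_k}=\frac{n_k}{N_{k-1}N_k}\approx\omega_k .
\]
Changing the order of summation, we get
\[
\sum_{k=1}^m\theta_kM_k=\bar u_m-\bar u_0-M_m/N_m .
\]
Since $u$ is continuous, $\bar u_m\to u$ everywhere. At the points where $N_m\uparrow\infty$, Kronecker's lemma gives $M_m/N_m\to0$. Thus $u=\bar u_0+\sum_{k\ge1}\theta_kM_k$ $\mu$-a.e. The functions $\theta_k$ and $M_k$ are constant on the cubes of $\Q_k$. So the Cauchy--Schwarz inequality yields
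\begin{equation}\label{e.CS}
\Big(\int|u|\dd\mu\Big)^2\lesssim W(\mu)\Big(\|u\|_2^2+\sum_{k\ge1}\int\theta_kM_k^2\dd x\Big).
\end{equation}

On each cube of $\Q_{k-1}$, the function $\Delta_k$ has mean zero, while $M_{k-1}$ and $N_{k-1}$ are constant. Therefore
\[
\int\frac{M_k^2}{N_k}\dd x+\int\theta_kM_k^2\dd x=\int\frac{M_k^2}{N_{k-1}}\dd x=\int\frac{M_{k-1}^2}{N_{k-1}}\dd x+\int N_{k-1}\Delta_k^2\dd x .
\]
We sum over $k$ and use the orthogonality of the $\Delta_k$, $k>j$, on each cube of $\Q_j$:
\[
\sum_{k\ge1}\int\theta_kM_k^2\dd x\le\sum_{j\ge0}\int n_j\sum_{k>j}\Delta_k^2\dd x=\sum_{j\ge0}\int n_j(u-\bar u_j)^2\dd x .
\]
The term with $j=0$ is at most $\|u\|_2^2$. Let $j\ge1$ and $Q\in\Q_j$. The average minimizes the quadratic deviation, so
\[
n(Q)\int_Q(u-\bar u_j)^2\dd x\le2^{jp}\int_{D\cap3Q}\int_Q(u(z)-u(y))^2\dd z\dd y .
\]
If $y\in3Q_j(z)$, then $|y-z|\lesssim2^{-j}$. Hence the sum of $2^{jp}$ over all such $j$ is at most $C\nu(y,z)$. The terms with $j\ge1$ therefore add up to at most $C\int_DS[u]$. The lemma follows from \eqref{e.S} and \eqref{e.CS}.
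\end{proof}

\subsection{Upper bound for the capacity}

We need an inequality of Copson \cite{Co}. Let $w_k,\beta_k\ge0$ for $k\ge0$. Assume that only finitely many $\beta_k$ are nonzero, and that $\beta_k=0$ whenever $w_k=0$. Then
\begin{equation}\label{e.Cop}
\sum_kw_k\Big(\sum_{j\ge k}\beta_j\Big)^2\le4\sum_{j:\,\beta_j>0}\frac{\beta_j^2}{w_j}\Big(\sum_{k\le j}w_k\Big)^2 .
\end{equation}
Indeed, $t_k:=\sum_{j\ge k}\beta_j$ satisfies $t_k^2\le2\sum_{j\ge k}\beta_jt_j$. Thus $\sum_kw_kt_k^2\le2\sum_j\beta_jt_j\sum_{k\le j}w_k$, and the Cauchy--Schwarz inequality gives \eqref{e.Cop}.

For $Q\in\Q_k$, let $\varphi_Q(x):=(1-2^{k+2}\dist(x,Q))_+$.

\begin{lemma}\label{l.up}
Let $u=\sum_Qa_Q\varphi_Q$ be a finite sum over cubes of $\bigcup_{k\ge0}\Q_k$, with $a_Q>0$.
\begin{enumerate}
\item[(a)] If $\omega(Q)>0$ for all cubes in the sum, then $\E_1[u]\lesssim\sum_Qa_Q^2|Q|/\omega(Q)$.
\item[(b)] If all cubes in the sum have the same size, then $\E_1[u]\lesssim\sum_Qa_Q^2|Q|N(Q)$.
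\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
u_j:=\sum_{Q\in\Q_j}a_Q\varphi_Q,\qquad b_j:=\sum_{Q\in\Q_j}a_Q\ind_{3Q},\qquad T_k:=\sum_{j\ge k}u_j .
\]
Then $u_j^2\le b_j^2\le3^d\sum_{Q\in\Q_j}a_Q^2\ind_{3Q}$. We first prove that
\begin{equation}\label{e.up}
\E_1[u]\lesssim\int\sum_{k\ge0}n_kT_k^2\dd x+\sum_Qa_Q^2|Q|n(Q).
\end{equation}

We use \eqref{e.S}. The pairs with $|y-z|>1/2$ contribute at most $C\|u\|_2^2$, and $\|u\|_2^2=\int n_0T_0^2$. Now let $k\ge1$, $y\in D$, and $2^{-k-1}<|y-z|\le2^{-k}$. Then $\nu(y,z)\lesssim2^{kp}$. For $j<k$ we have $|u_j(y)-u_j(z)|\lesssim2^{j-k}b_j(y)$. Hence
\[
|u(y)-u(z)|\lesssim T_k(z)+\sum_{j\ge0}(1\wedge2^{j-k})\,b_j(y).
\]
Integrating first in $y\in D$, we see that the term $T_k(z)$ contributes at most $C\int n_kT_k^2$. The second term, after summation over $k$, contributes at most
\[
C\int_D\sum_k2^{k\alpha}\Big(\sum_j(1\wedge2^{j-k})b_j\Big)^2\dd y\lesssim\int_D\sum_j2^{j\alpha}b_j^2\dd y\lesssim\sum_Qa_Q^2|Q|n(Q).
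\]
The first inequality here is Young's convolution inequality. It applies because $2^{m\alpha/2}(1\wedge2^{-m})$ is summable over $m\in\mathbb Z$ when $0<\alpha<2$. This proves \eqref{e.up}.

We have $n\le N\le1/\omega$, so the last sum in \eqref{e.up} satisfies the required bound in both cases. In case (b), with cubes from $\Q_j$, the integrand in \eqref{e.up} equals $N_ju_j^2$. The claim follows since $N_j\approx N(Q)$ on $3Q$.

In case (a), let $n_0':=1$ and $n_k'(x):=2^{kp}|D\cap5Q_k(x)|$ for $k\ge1$. Then $n_k\le n_k'\lesssim n_{k-1}$ for $k\ge1$, so $\sum_{k\le j}n_k'\lesssim N_j$. Moreover, $n_j'\ge n(Q)$ on $3Q$ for $Q\in\Q_j$. We apply \eqref{e.Cop} at each point $x$, with $w_k=n_k'(x)$ and $\beta_k=u_k(x)$, and obtain
\[
\sum_kn_kT_k^2\le\sum_kn_k'T_k^2\lesssim\sum_Qa_Q^2\,\frac{N(Q)^2}{n(Q)}\,\ind_{3Q}.
\]
Integration gives (a).
\end{proof}

\begin{proposition}\label{p.cap}
A Borel set $A$ is negligible if and only if $\Capa(A)=0$.
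\end{proposition}

\begin{proof}
If $|A|>0$, both statements are false. So let $|A|=0$, and put $A_\infty:=\{x\in A:\nu(x,D)=\infty\}$.

Suppose that $I(\mu)<\infty$ for a probability measure $\mu$ concentrated on $A_\infty$. After restricting and normalizing $\mu$, we may assume that it is carried by a compact set $K\subset A_\infty$. By (P1) and Lemmas \ref{l.IW} and \ref{l.low},
\begin{equation}\label{e.caplow}
\Capa(K)\gtrsim\frac1{1+I(\mu)}>0 .
\end{equation}

Conversely, suppose that $\Capa(A)>0$. Let $L<\infty$, and let $K\subset A$ be a compact set on which $\nu(\cdot,D)\le L$. Consider $u=\sum\varphi_Q$, summed over the cubes $Q\in\Q_k$ that meet $K$. Then $u\ge1$ on $K$. By Lemma~\ref{l.up}(b) and \eqref{e.Nk},
\[
\Capa(K)\le\E_1[u]\lesssim(1+L)\sum|Q|\longrightarrow(1+L)|K|=0\qquad\text{as }k\to\infty .
\]
By (P1), $\Capa(A\setminus A_\infty)=0$. So $A_\infty$ contains a compact set $K$ of positive capacity.

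Let $\mu:=\mu_K/\Capa(K)$. By (P1), $(\int u\dd\mu)^2\le\E_1[u]/\Capa(K)$ for $u\in\F\cap C_c(\Rd)$. Let $W_m$ be the part of the sum $W(\mu)$ with $k\le m$, which is finite. We take $u=\sum a_Q\varphi_Q$ over $Q\in\Q_0\cup\dots\cup\Q_m$, with
\[
a_Q:=\omega(Q)\mu(Q)/|Q|,
\]
omitting the zero terms. Then $\int u\dd\mu\ge W_m$, while $\E_1[u]\lesssim W_m$ by Lemma~\ref{l.up}(a). Hence $W_m\lesssim1/\Capa(K)$ for all $m$. By Lemma~\ref{l.IW}, $I(\mu)<\infty$, so $A$ is not negligible.
\end{proof}

\subsection{Recurrence}

\begin{proposition}\label{p.rec}
The form $(\E_D,\F)$ is recurrent if and only if \eqref{e.R} holds.
\end{proposition}

\begin{proof}
For $k\ge0$, let $B_k:=B(0,2^k)$, $V_k:=|D\cap B_k|$, and $c_k:=2^{kd}N(0,2^k)$. By \eqref{e.N}, condition \eqref{e.R} means that $\sum_k1/c_k=\infty$. Also,
\begin{equation}\label{e.ck}
2^{-k\alpha}V_{k+1}\lesssim c_k\lesssim2^{kd}\sum_{j>k}2^{-jp}V_j .
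\end{equation}

Suppose that $\sum_k1/c_k<\infty$, and let $0\le u\in\F\cap C_c(\Rd)$. Let $m_k$ be the average of $u$ over $B_k$, and let $s_k:=\int_{B_k}(u-m_k)^2$. Then
\[
s_{k+1}\ge\int_{B_k}(u-m_{k+1})^2=s_k+|B_k|(m_k-m_{k+1})^2 .
\]
By \eqref{e.ck},
\begin{align*}
\sum_kc_k(m_k-m_{k+1})^2&\lesssim\sum_j2^{-jp}V_js_j\\
&\le\sum_j2^{-jp}\int_{D\cap B_j}\int_{B_j}(u(y)-u(z))^2\dd z\dd y\lesssim\E_D[u].
\end{align*}
Since $m_k\to0$, we get $m_0^2\lesssim\E_D[u]\sum_k1/c_k$. Applying this to $|u|$ and using density, we obtain $\int_{B_0}|u|\le C\E_D[u]^{1/2}$ for all $u\in\F$, with $C=C(d,\alpha,D)$. By (P3), the form is not recurrent.

Now suppose that $\sum_k1/c_k=\infty$. Let $\varphi_k(x):=1\wedge(2-2^{-k}|x|)_+$. Then $S[\varphi_k](y)\lesssim2^{kd}(2^k\vee|y|)^{-p}$, so $\E_D[\varphi_k]\lesssim c_k$. Let $j\ge k+2$. A pair of points contributes to $\E_D(\varphi_k,\varphi_j)$ only if one point is in $B_{k+1}$, the other is outside $B_j$, and at least one is in $D$. Using \eqref{e.ck} and the monotonicity of $V$ and $N$ in $r$, we get
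\[
|\E_D(\varphi_k,\varphi_j)|\lesssim2^{-j\alpha}V_{k+1}+2^{kd}N(0,2^j)\lesssim\big(2^{(k-j)\alpha/2}+2^{(k-j)d/2}\big)\sqrt{c_kc_j}.
\]
For $|j-k|\le1$ we use the Cauchy--Schwarz inequality. By Young's inequality, it follows that $\E_D[\sum_ka_k\varphi_k]\lesssim\sum_ka_k^2c_k$ for finite sums.

Given $n$, choose $m$ such that $\Sigma:=\sum_{k=n}^m1/c_k\ge n$, and let $u_n:=\Sigma^{-1}\sum_{k=n}^m\varphi_k/c_k$. Then $0\le u_n\le1$, $u_n=1$ on $B_n$, and $\E_D[u_n]\lesssim1/n$. By (P3), the form is recurrent.
\end{proof}

\subsection{Proof of Theorem~\ref{t.form}}\label{ss.form}

By (P5), $\F_0=\F$ if and only if $\Capa(\partial D)=0$. The theorem now follows from Lemma~\ref{l.reg} and Propositions \ref{p.id}, \ref{p.cap} and \ref{p.rec}.\qed

\section{The lifetime of the process}\label{s.life}

In this section we translate the analytic tests into statements about paths, and then give examples.

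\subsection{Proof of Theorem~\ref{t.life}}\label{ss.life}

We first consider a.e. $x\in U$. By Proposition~\ref{p.id}, we may replace $X$ by $Z$ and $\zeta$ by $\sigma_{\partial D}$. Statement (1) and the inequality in (2) follow from Proposition~\ref{p.cap} and (P2).

Since $Z$ is a conservative Hunt process, $Z_{\zeta-}$ exists in $\Rd$ on $\{\zeta<\infty\}$. Since $\partial D$ is closed, $Z_\zeta\in\partial D$. If $|\partial D|=0$, then by (P6) the process does not jump to $\partial D$, so $Z_{\zeta-}=Z_\zeta$. This proves (2).

Statements (3) and (4) follow from Proposition~\ref{p.rec} and (P3). In (4), we apply (P3) to the balls of a countable base in case (1), and to $\partial D$ in case (2).

Now let $x\in U$ be arbitrary. If $x\in E$, let $T$ be the time of the first jump. If $x\in D$, let $T:=\tau_B$, where $B$ is a ball centered at $x$ with $\overline B\subset D$. By the construction and \eqref{e.P}, the law of $X_T$ on $\{T<\zeta\}$ is absolutely continuous. The event $\{T=\zeta\}$ has positive probability only if $|\partial D|>0$. On this event $\zeta<\infty$ and $X_{\zeta-}$ exists, in agreement with the theorem. On $\{T<\zeta\}$, all the events in the theorem depend only on the path after $T$. So the strong Markov property at $T$ extends the statements from a.e. point to $x$.\qed

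\subsection{The transient case}

The next result shows that, when \eqref{e.R} fails, a positive probability $\mP_x(\zeta<\infty)$ may or may not equal $1$.

\begin{proposition}\label{p.trans}
\leavevmode
\begin{enumerate}
\item[(a)] If \eqref{e.R} fails and $\partial D$ is bounded, then $\mP_x(\zeta<\infty)<1$ for all $x\in U$.
\item[(b)] Let $\partial D\ne\emptyset$. Suppose that there is $L<\infty$ with the following property. For each $x\in D$, with $\delta:=\dist(x,\partial D)$, some probability measure $\mu$ concentrated on
\[
\{y\in\partial D:\ |y-x|\le2\delta,\ \nu(y,D)=\infty\}
\]
satisfies $I_\delta(\mu)\le L\delta^{\alpha-d}$. Then $\mP_x(\zeta<\infty)=1$ for all $x\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h(x):=\mP_x(\zeta<\infty)$ on $U$, and $h:=1$ on $\partial D$. For $z\in E$, the value $h(z)$ is an average of values of $h$ on $D$. For $x\in D$ and small balls $B$ centered at $x$, we have $h(x)=\int P_B(x,y)h(y)\dd y$.

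(a) Suppose that $h=1$ a.e. By the Markov property at integer times, $Z$ then visits $\partial D$ at arbitrarily large times. This contradicts $|Z_t|\to\infty$. So $h<1$ on a set of positive measure. By \eqref{e.P}, $h<1$ on $D$, and hence on $E$.

(b) We show that $h\ge c$ on $D$, where $c>0$ depends only on $d$, $\alpha$ and $L$. The hypothesis and the function $h$ are invariant under translations and dilations, so we may assume that $x=0$ and $\delta=1$. Let $K:=\partial D\cap\overline{B(0,2)}$. The proof of \eqref{e.caplow} gives $\gamma:=\Capa(K)\gtrsim1/(1+L)$.

Let $\varphi(y):=1\wedge(3-|y|)_+$. By (P1), $\gamma=\E_1(e_K,\varphi)$. We split the double integral at $|y-z|=\varepsilon\le1$. By the Cauchy--Schwarz inequality, the short jumps contribute at most $C\gamma^{1/2}\varepsilon^{1-\alpha/2}$. The long jumps contribute
\[
\iint_{|y-z|>\varepsilon}e_K(y)(\varphi(y)-\varphi(z))J(y,z)\dd z\dd y\le C\varepsilon^{-\alpha}\int e_K\varphi .
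\]
We choose $\varepsilon=\varepsilon(d,\alpha,L)$ so that the first contribution is at most $\gamma/2$. Since $h\ge e_K$ a.e., this gives $\int_{B(0,3)}h\ge c_1$ with $c_1=c_1(d,\alpha,L)>0$. Now take $B=B(0,\rho)$ with $\rho\le1/2$ and $|B|\le c_1/2$. Then \eqref{e.P} yields $h(0)\ge c$.

Thus $q:=1-h\le1-c$ on $U$. By the Markov property,
\[
q(x)=\mE_x[q(X_t);\,t<\zeta]\le(1-c)\mP_x(t<\zeta).
\]
Letting $t\to\infty$, we get $q\le(1-c)q$, so $q=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.refl}}\label{ss.refl}

Let $\Theta_t$ be the number of jumps of $Z$ from $D$ to $E$ up to time $t$. By (P6) and symmetry, this count has the same expectation under Lebesgue measure as the count of jumps from $E$ to $D$, but we need a pathwise comparison. By (P6), every jump out of $E$ lands in $D$, and $Z$ enters $E$ only by jumps from $D$. Indeed, $Z$ has no jumps between two points of $D^c$, and, by Proposition~\ref{p.id} and the Markov property at rational times, it is piecewise constant in $E$, with holding rates that are bounded on compact subsets of $E$. By reversibility, it therefore arrives at each of its positions in $E$ by a jump from $D$. So the two kinds of reflections alternate, and it suffices to consider $\Theta$.

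Let $\kappa:=\ind_D\,\nu(\cdot,E)$. By (P6), $\Theta$ has the compensator $\Phi_t:=\int_0^t\kappa(Z_s)\dd s$. Stopping when one of these processes reaches the level $n$, we see that $\Theta$ is a.s. finite at all times if and only if $\Phi$ is. Let
\[
\F^\kappa:=\Big\{u\in\F:\int u^2\kappa<\infty\Big\}.
\]

We use two facts about $Y$. First, $H^{\alpha/2}\subset\F$ and $\E_D\le\E_{\Rd}$. Hence sets of zero capacity for $Y$ have zero capacity for $Z$, and quasi-continuous functions for $Y$ are quasi-continuous for $Z$. Second, for $v\in H^{\alpha/2}$, let $Hv(x):=\mE_x[e^{-\sigma_E}\tilde v(Y_{\sigma_E})]$. By \cite[Theorem 4.3.1]{FOT}, $\tilde v-Hv$ is a quasi-continuous version of the orthogonal projection of $v$ onto the subspace of functions vanishing q.e. on $E$. Note that $Hv=\tilde v$ on $E\cup\Lambda$.

Suppose that $\Phi$ is a.s. finite for a.e. starting point. For $0\le f\in L^2$ and $m,n\ge1$, let
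\[
v_{m,n}(x):=\mE_x\int_0^\infty\exp\Big(-t-\frac1m\int_0^t(\kappa\wedge n)(Z_s)\dd s\Big)f(Z_t)\dd t .
\]
The Feynman--Kac formula for bounded potentials gives
\[
\E_1[v_{m,n}]+\frac1m\int v_{m,n}^2(\kappa\wedge n)=\int fv_{m,n}\le\|f\|_2^2 .
\]
By Fatou's lemma, $v_m:=\lim_nv_{m,n}$ belongs to $\F^\kappa$, and $\E_1[v_m]\le\|f\|_2^2$. Since $\Phi$ is finite, $v_m$ increases a.e. to the $1$-resolvent of $Z$ applied to $f$. The convergence therefore holds weakly in $\F$. The range of the resolvent is dense in $\F$, so $\F^\kappa$ is dense in $\F$.

We claim that $\tilde u=0$ q.e. on $\Lambda$ for every $u\in\F^\kappa$. We have
\[
\E_D[u\ind_E]=\int_Eu^2\nu(\cdot,D)\le2\E_D[u]+2\int u^2\kappa<\infty .
\]
Hence $u\ind_E$ is the limit in $\F$ of the functions $u\ind_{K_n}$, where $K_n$ are compact sets increasing to $E$. By (P4), the quasi-continuous version of $u\ind_E$ vanishes q.e. on $\partial D$. Next, $v:=u\ind_D\in\F$ satisfies $\E_{\Rd}[v]=\E_D[v]<\infty$ and vanishes on $E$. So $Hv=0$ q.e., and $\tilde v=0$ q.e. on $\Lambda$. The claim follows. By density and (P4), it extends to all $u\in\F$. Thus $\Capa(\Lambda)=0$, and $\Lambda$ is negligible by Proposition~\ref{p.cap}.

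Conversely, suppose that $\Lambda$ is negligible, so that $\Capa(\Lambda)=0$. Let
\[
w_1(x):=\mE_x\int_0^{\sigma_E}e^{-t}e^{-|Y_t|^2}\dd t .
\]
This function has the form $v-Hv$ with $v\in H^{\alpha/2}$, so it is quasi-continuous and belongs to $H^{\alpha/2}$. It vanishes on $E$, so $\int w_1^2\kappa\le\E_{\Rd}[w_1]<\infty$. By Blumenthal's zero-one law, $w_1>0$ on $\overline D\setminus\Lambda$. Let $w_2\in\F$ be continuous, positive on $E$ and zero elsewhere. A suitable series of functions from $C_c^\infty(E)$ will do.

Then $w:=w_1+w_2\in\F^\kappa$ is quasi-continuous, and positive off $\Lambda$. By (P2) and (P4), $\inf_{s\le t}w(Z_s)>0$ for all $t$, a.s. for a.e. starting point. By symmetry,
\[
\int\mE_x\int_0^t(w^2\kappa)(Z_s)\dd s\dd x\le t\int w^2\kappa<\infty .
\]
Hence $\Phi_t<\infty$ a.s. for a.e. starting point.\qed

\subsection{Examples}\label{ss.ex}

\begin{corollary}\label{c.dset}
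Suppose that $V(x,r)\ge cr^d$ for all $x\in\partial D$ and $0<r\le1$, where $c>0$. Then $\zeta=\infty$ a.s. if and only if $\partial D$ is polar for $Y$.
\end{corollary}

\begin{proof}
By the Lebesgue density theorem, $|\partial D|=0$. For $x\in\partial D$ and $r\le1$, we have $V(x,r)\approx r^d$ and $N(x,r)\approx r^{-\alpha}$, with constants depending on $c$. So $\nu(x,D)=\infty$, and for measures on $\partial D$,
\[
I(\mu)\approx\int\!\!\int_0^1\mu(B(x,r))r^{\alpha-d-1}\dd r\,\mu(\mathrm dx).
\]
Hence $\partial D$ is negligible if and only if it passes the same test with $D$ replaced by $\Rd$. By Proposition~\ref{p.cap} applied to $\Rd$, this means that $\partial D$ is polar for $Y$.
\end{proof}

For a bounded Lipschitz set $D$, it follows that $\zeta<\infty$ a.s. if $\alpha>1$, and that $X$ is conservative and recurrent if $\alpha\le1$.

If $D$ is the region above a Lipschitz graph, then again $\zeta=\infty$ a.s. for $\alpha\le1$, and $\zeta<\infty$ a.s. for $\alpha>1$. The latter follows from Proposition~\ref{p.trans}(b), with $\mu$ the normalized surface measure on $\partial D\cap B(x,2\delta)$. Indeed,
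\[
I_\delta(\mu)\le C\int_0^\delta(r/\delta)^{d-1}r^{\alpha-d-1}\dd r\le C'\delta^{\alpha-d}.
\]

If $V(0,r)$ is comparable to $r^s$ for large $r$, then $N(0,r)$ is comparable to $r^{s-d-\alpha}$. So \eqref{e.R} holds exactly when $\alpha\ge s$. For an infinite cylinder with a bounded cross-section, the threshold is thus $\alpha=1$ in every dimension.

The density assumption in Corollary~\ref{c.dset} cannot be dropped. Let $K\subset\R$ be the middle-thirds Cantor set, $s:=\ln2/\ln3$, and $0<\gamma<\alpha\le1$. In each bounded gap of $K$, of length $\ell$, place the concentric open interval of length $\ell^{1+\gamma}/2$. Let $D$ be the union of these intervals. Then $\partial D$ consists of $K$ and countably many points. These points are polar for $Y$, and hence negligible. For $x\in K$ and $r\le1$, with constants depending also on $\gamma$,
\[
V(x,r)\approx r^{1+\gamma},\qquad N(x,r)\approx r^{\gamma-\alpha}.
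\]
So for $\mu$ on $K$, $I(\mu)$ is finite exactly when $\iint|x-y|^{\alpha-\gamma-1}\mu(\mathrm dx)\mu(\mathrm dy)$ is finite. By the Frostman criteria \cite[Chapter 8]{Ma}, such a measure exists if and only if $1+\gamma-\alpha<s$. Therefore $\zeta<\infty$ a.s. if $\alpha>1-s+\gamma$, and $\zeta=\infty$ a.s. otherwise. In contrast, $Y$ hits $\partial D$ with positive probability as soon as $\alpha>1-s$.

\section{Boundary problems}\label{s.Neu}

In this section we solve \eqref{e.Neu}. For a ball $B$, let $G_Bf(x):=\mE_x\int_0^{\tau_B}f(Y_t)\dd t$. As in \cite{BFS}, the pointwise equation in $D$ is obtained from Dynkin's characteristic operator.

\begin{lemma}\label{l.Dyn}
Let $B$ be a ball and $f\in C(\overline B)$. Suppose that
\begin{equation}\label{e.Dyn}
u(x)=G_Bf(x)+\int_{B^c}P_B(x,z)u(z)\dd z,\qquad x\in B,
\end{equation}
with absolutely convergent integrals. Then $(-\Delta)^{\alpha/2}u=f$ at every point of $B$, in the sense of principal value.
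\end{lemma}

\begin{proof}
Let $x\in B$. By the strong Markov property, \eqref{e.Dyn} also holds for $B_r:=B(x,r)$ when $r$ is small. Since $f$ is continuous,
\[
\frac{\mE_xu(Y_{\tau_{B_r}})-u(x)}{\mE_x\tau_{B_r}}=-\frac{G_{B_r}f(x)}{\mE_x\tau_{B_r}}\longrightarrow-f(x)\qquad\text{as }r\to0.
\]
By Kwa\'snicki \cite[Lemma 3.3]{Kw}, whenever this limit exists, the principal value integral $-(-\Delta)^{\alpha/2}u(x)$ exists and equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Neu}]
(1) We may assume that $f\ge0$. Let $u:=Gf$. If \eqref{e.R} fails, then $u<\infty$ a.e. by (P3). If $\partial D$ is not negligible, then $\psi(x):=\mE_xe^{-\zeta}$ is positive on $U$ by Theorem~\ref{t.life}, and
\[
G\psi(x)=\mE_x\Big[\int_0^\zeta e^{-(\zeta-t)}\dd t;\ \zeta<\infty\Big]\le1 .
\]
By symmetry, $\int_U\psi u=\int_U fG\psi<\infty$. So again $u<\infty$ a.e.

Let $B$ be a ball with $\overline B\subset D$. The strong Markov property gives \eqref{e.Dyn}, and $u$ is finite at some point of $B$. By \eqref{e.P}, $u$ is then finite everywhere in $B$, and $u(z)(1+|z|)^{-p}$ is integrable on $B^c$. Using two disjoint balls, we get integrability on $\Rd$. Lemma~\ref{l.Dyn} gives the equation in $D$. For $z\in E$, conditioning on the first jump yields
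\begin{equation}\label{e.ext}
u(z)=\frac1{\nu(z,D)}\Big(f(z)+\int_Du(y)\nu(z,y)\dd y\Big).
\end{equation}
The right-hand side is finite, and \eqref{e.ext} is the equation $\mathcal N_{\alpha/2}u(z)=f(z)$.

(2) In this case $\F_0=\F$ and the form is recurrent. Let $u_n$ be as in (P3). If $u$ is a solution, then $\E_D(u,v)=\int fv$ for all $v\in\F$, by density. Hence $\int f=\lim_n\E_D(u,u_n)=0$.

Conversely, let $\int f=0$. Let $B$ be any ball that meets $D$, and let $v_B$ be the average of $v$ over $B$. Then
\[
|D\cap B|\int_B(v-v_B)^2\le\int_{D\cap B}\int_B(v(z)-v(y))^2\dd z\dd y\le C_B\,\E_D[v].
\]
By this inequality and Fatou's lemma, the functions of finite energy, taken modulo constants, form a Hilbert space. The functional $v\mapsto\int fv$ is well defined and bounded on this space. The Riesz representation theorem gives a solution $u$.

Let $w$ be the difference of two solutions, and let $g:=\arctan w$. Then $u_ng\in\F$, so $\E_D(w,u_ng)=0$. By the product rule for differences,
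\[
\iint\frac{u_n(x)+u_n(y)}2\,(w(x)-w(y))(g(x)-g(y))J(x,y)\dd x\dd y\le\pi\,\E_D[w]^{1/2}\E_D[u_n]^{1/2}.
\]
The right-hand side tends to $0$. By Fatou's lemma, $w$ is constant a.e.

It remains to find a pointwise version. Since $S[u](y)<\infty$ for some $y\in D$, the function $u(z)(1+|z|)^{-p}$ is integrable. For $v\in C_c^\infty(D)$ we have $\E_D(u,v)=\int u\,(-\Delta)^{\alpha/2}v$. So for every ball $B$ with $\overline B\subset D$, the function $u-G_Bf$ is $\alpha$-harmonic in $B$ in the sense of distributions. By the Weyl lemma for the fractional Laplacian \cite{BB}, such a function agrees a.e. with one that is continuous in $B$ and has the mean value property with respect to the Poisson kernels of relatively compact balls in $B$.

Hence $u$ has a version that is continuous in $D$ and satisfies \eqref{e.Dyn} for all balls with closure in $D$. Lemma~\ref{l.Dyn} applies to this version. Testing with $v\in C_c^\infty(E)$ shows that \eqref{e.ext} holds a.e. in $E$, and we use \eqref{e.ext} to redefine $u$ on $E$.
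\end{proof}

\end{document}
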